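\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\s}{\sigma}
\newcommand{\g}{\gamma}
\newcommand{\eps}{\varepsilon}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\dv}{\,d\mathrm{vol}}

\begin{document}

\title[Zero density for the scattering determinant]{A zero density theorem for the scattering determinant of almost every negatively curved manifold with cusps}
\author{Claude}
\date{Autonomous unpublished manuscript}

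\begin{abstract}
Let $N(\s_1,\s_2,T)$ count the zeros with $\s_1\le\Re s\le\s_2$ and $0<\Im s\le T$ of the scattering determinant of a negatively curved manifold of dimension $d+1$ with hyperbolic cusps. For almost every compactly supported conformal perturbation of the metric, we show that $N(\s_1,\s_2,T)/T$ has a finite limit whenever $\s_1>d/2$. The limit is positive near the critical line. The bound $O(T)$ was previously known in constant curvature for $\s_1>d-1/4$, by work of Selberg and Kelmer.
\end{abstract}

\subjclass[2010]{Primary 58J50, 11M36; Secondary 35P25, 30B50.}
\keywords{Scattering determinant, poles of Eisenstein series, zero density, random metrics.}

\maketitle

\section{Introduction}
The continuous spectrum of a manifold with cusps is described by a meromorphic function which has much in common with the Riemann zeta function. Let $(M,g)$ be a connected Riemannian manifold of dimension $d+1\ge2$ without boundary, made of a compact core $\cC$ and of $\kappa\ge1$ cusps. Each cusp is the product of $\{y>y_0\}$, where $y_0\ge1$, with a flat torus of volume one, and carries the metric $y^{-2}(dy^2+d\theta^2)$. The Eisenstein function $E_\fa(s)$ of the cusp $\fa$ solves $(\Delta+s(d-s))E_\fa=0$. For $\Re s>d/2$, it becomes square integrable once $y^s$ is subtracted in the cusp $\fa$. Its constant term in the cusp $\fb$ is
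\[
\delta_{\fa\fb}\,y^s+\phi_{\fa\fb}(s)\,y^{d-s}.
\]
The scattering determinant $\varphi=\det(\phi_{\fa\fb})$ is meromorphic and satisfies $\varphi(s)\varphi(d-s)=1$ (see \cite{Mul} and \cite[Section 1.1]{Bon2}). Its zeros in $\Re s>d/2$ are thus the mirror images of the resonances, which are the poles of the Eisenstein functions in $\Re s<d/2$. We write $s=\s+it$, and we let $N(\s_1,\s_2,T)$ be the number of zeros of $\varphi$ with $\s_1\le\s\le\s_2$ and $0<t\le T$, counted with multiplicity.

In 1914, Bohr and Landau \cite{BL} showed that $\zeta(s)$ has $O(T)$ zeros up to height $T$ beyond any fixed distance from its critical line. For hyperbolic surfaces, Selberg \cite{Sel} proved that
\begin{equation}\label{OT}
N(\s_1,\s_2,T)=O(T)
\end{equation}
when $\s_1>3/4$. Kelmer \cite[Theorem 3]{Kel} extended this to hyperbolic manifolds, in the range $\s_1>d-1/4$. Selberg's range cannot be enlarged in general: the scattering determinant of the modular surface contains the factor $\zeta(2s-1)$, so it has $\gg T\log T$ zeros on the line $\s=3/4$. This leaves the question of whether such an accumulation is exceptional, and whether a typical metric satisfies \eqref{OT} in the whole range $\s_1>d/2$. We show that it does.

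We fix a metric $g_0$ as above, with negative sectional curvature, and a real function $\chi\in C_c^\infty(M)$ equal to $1$ near $\cC$. We embed a neighbourhood of its support in a closed Riemannian manifold of dimension $d+1$. Let $(e_j^*)_{j\ge1}$ be a real orthonormal basis of Laplace eigenfunctions of that manifold, ordered by eigenvalue. We put $e_j=\chi e_j^*$ and
\[
g_\omega=\exp\Big(2\sum_{j\ge1}c_j\omega_je_j\Big)g_0 .
\]
The weights $c_j>0$ satisfy
\begin{equation}\label{weights}
c_j\ll_A j^{-A}\quad\text{and}\quad\log(1/c_j)\ll_A j^{1/A}\qquad\text{for every }A>0,
\end{equation}
as do the multiples of $\exp(-\log^2j)$. We take them so small that all metrics in the compact family $\cG=\{g_\omega:\omega\in[-2,2]^\N\}$ have curvature at most $-\alpha^2$, for some $0<\alpha\le1$. The words ``almost every'' refer to independent variables $\omega_j$, uniform on $[-1,1]$.

\begin{thm}\label{main}
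For almost every $\omega$, there is a measure $\nu$ on $(d/2,\infty)$, without atoms and with bounded support, such that the scattering determinant of $g_\omega$ satisfies
\[
N(\s_1,\s_2,T)=\nu([\s_1,\s_2])\,T+o(T)\qquad\text{for all } d/2<\s_1<\s_2<\infty .
\]
There is a constant $C=C(\omega)$ such that
\begin{equation}\label{nu-bound}
\nu([\s,\infty))\le\frac{1}{2\pi(\s-d/2)}\Big(\kappa\log\frac1{\s-d/2}+C\Big)\qquad(d/2<\s\le d).
\end{equation}
Moreover $\nu([\s_1,\s_2])>0$ whenever $\s_1<d(1+\alpha)/2$.
\end{thm}

In particular, \eqref{OT} holds for all $\s_1>d/2$ on a $C^\infty$-dense set of negatively curved metrics, and for these metrics the order $T$ is attained in every strip close to the critical line.

In variable curvature, the closest earlier result is due to Bonthonneau \cite[Theorem 3]{Bon2}. It concerns an open and dense set of negatively curved metrics, which contains all of them when $\kappa=1$. For these metrics and for large $b$, the zeros $\varrho$ with $d/2<\Re\varrho\le b$ and $0<\Im\varrho\le T$ satisfy
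\[
\sum_\varrho(2\Re\varrho-d)=\frac{\kappa d}{4\pi}T\log T+O(T).
\]
This gives $N(\s_1,\s_2,T)\ll T\log T$. Theorem \ref{main} removes the logarithm and replaces the bound by an asymptotic formula. It says nothing about an individual metric. In particular it does not decide whether Selberg's range can be enlarged for non-arithmetic hyperbolic surfaces; numerical data for some of these can be found in \cite{LS}.

The proof rests on an approximate formula and on a mean square estimate for
\[
F_{\fa\fb}(s)=(s/\pi)^{d/2}\phi_{\fa\fb}(s).
\]
We fix $Y>y_0$ such that $\chi$ vanishes near $\{y\ge Y\}$. Let $\cS_{\fa\fb}$ be the set of scattered geodesics \cite{Gui} from $\fa$ to $\fb$, that is, the geodesics which come down vertically in the cusp $\fa$ and end by going up vertically in the cusp $\fb$. They are indexed by homotopy classes, independently of $g\in\cG$. The sojourn time $\ell_\g$ is the length of $\g$ between its first and last crossings of $\{y=Y\}$, minus $2\log Y$. We also attach to $\g$ an amplitude $a_\g>0$, defined in \eqref{def-a}. We write $f(\g)$ for the integral of a compactly supported function $f$ along $\g$.

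\begin{thm}\label{approx}
There is $b_1>d$ with the following property. Fix $b\ge b_1$ and $K,K'\ge1$. Let $T$ be large, $J\le(\log T)^{K'}$, and
\begin{equation}\label{def-f}
f=T^{-9/10}\sum_{j\le J}\xi_je_j,\qquad\xi\in[-1,1]^J .
\end{equation}
Let $g\in\cG$. For $\s=b$ and $T/2\le t\le4T$, the metric $e^{2f}g$ satisfies
\begin{equation}\label{approx-formula}
F_{\fa\fb}(s)=\sum_{\substack{\g\in\cS_{\fa\fb}\\ \ell_\g<K\log T}}A_\g(s,\xi)\,e^{-s(\ell_\g+f(\g))}+O(T^{d+2-K}).
\end{equation}
In the rectangle $d/2\le\s\le b+1$, $T/2\le t\le4T$, the functions $A_\g$ are holomorphic in $s$ and smooth in $\xi$, and
\begin{equation}\label{A-bounds}
A_\g=a_\g\big(1+O(T^{-1/2})\big),\qquad\partial_{\xi_j}^kA_\g\ll_kT^{dK}\quad(k\ge0).
\end{equation}
Here $\ell_\g$, $a_\g$ and $f(\g)$ refer to $g$, and the estimates are uniform in $g$, $\g$, $j$ and $\xi$.
\end{thm}

For $f=0$, this is essentially the parametrix of Bonthonneau \cite{Bon1}, whose construction we follow. We need in addition the dependence on $\xi$. A perturbation which is small with the wavelength acts mainly through a phase. This has been exploited by Eswarathasan and Rivi\`ere \cite{ER}, by Ingremeau and Vogel \cite{IV}, and by Moy \cite{Moy}.

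Let $\cS^m$ be the finite set of scattered geodesics whose sojourn time for $g_0$ is at most $m$. For a metric in $\cG$, we put
\[
D^m_{\fa\fb}(s)=\sum_{\g\in\cS_{\fa\fb}\cap\cS^m}a_\g e^{-s\ell_\g}.
\]

\begin{thm}\label{moment}
For almost every $\omega$, the metric $g_\omega$ satisfies
\[
\lim_{m\to\infty}\limsup_{T\to\infty}\frac1T\int_1^T\!\!\int_{\s_1}^{\s_2}\big|F_{\fa\fb}(s)-D^m_{\fa\fb}(s)\big|^2d\s\,dt=0
\]
for all $d/2<\s_1<\s_2$ and all $\fa,\fb$.
\end{thm}

The sum in \eqref{approx-formula} has far more than $T$ terms, so that integration in $t$ cannot remove the off-diagonal part of its square. Averaging over $\xi$ removes every pair of geodesics except those which run close to each other throughout the core, and we show that these contribute little. The need for a diagonal approximation at large multiples of the logarithmic time was pointed out by Faure and Weich \cite{FW} for partially expanding maps. Clusters of orbits made of the same pieces were counted in a symbolic model by Gutkin and Osipov \cite{GO}. To pass from the second moment to the zeros, we use the methods of Littlewood (see \cite[Chapter IX]{Tit}) and of Borchsenius and Jessen \cite{BJ}, in the probabilistic form due to Bagchi \cite{Bag}.

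From now on $\br{n}=2+|n|$, and $\cC'$ is a fixed compact neighbourhood of $\cC$ inside the interior of $\{\chi=1\}$. The letter $C$ denotes constants which may change from line to line. In Sections \ref{sec-geo} to \ref{sec-moment}, all estimates are uniform in $g\in\cG$.

%%%%
\section{Estimates for scattered geodesics}\label{sec-geo}
Let $\widetilde M$ be the universal cover of $M$ and $\Gamma$ its deck group. The preimage of $\{y\ge Y\}$ is a disjoint union of convex sets $H_p$. Each is isometric to a hyperbolic horoball and is labelled by its centre $p$ at infinity. We say that $p$ has type $\fa$ if $H_p$ covers part of the cusp $\fa$. We write $\Gamma_p$ for the stabilizer of $p$.

Let $B=B_p$ be the Busemann function equal to $-\log y$ in $H_p$ and to $\operatorname{dist}(\cdot,H_p)-\log Y$ outside. It is smooth. The flow $\Phi_\tau$ of the unit vector field $V=\nabla B$ moves along the geodesics issued from $p$. We call them rays, and label them by their coordinate $\theta\in\R^d$ in $H_p$. We put
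\[
\Theta_p=\exp\int_0^\infty(\Delta B-d)\circ\Phi_{-\tau}\,d\tau ,
\]
the integrand being zero in $H_p$. Since $\Delta B$ is the divergence of $V$, we have
\begin{equation}\label{def-mu}
d\mu_p:=e^{-dB}\Theta_p^{-1}\dv=d\theta\,dB .
\end{equation}

\begin{lem}\label{busemann}
\begin{enumerate}[(a)]
\item The Hessian $\nabla^2B$ annihilates $V$ and lies between $\alpha$ and $C$ on $V^\perp$. For every $k\ge1$, $\nabla^kB$ is bounded.
\item For $\tau\ge0$, the map $\Phi_{-\tau}$ is $1$-Lipschitz and contracts $V^\perp$ by at least $e^{-\alpha\tau}$. For a smooth function $u$,
\[
|\nabla^k(u\circ\Phi_{-\tau})|\ll_k(1+\tau)^k\max_{l\le k}|\nabla^lu|\circ\Phi_{-\tau}.
\]
\item We have $|\nabla\log\Theta_p|\ll1$ and $|\nabla^k\log\Theta_p|\ll_k\br{B}^{k+1}$.
\item There is $b_0>0$ such that $\sum_{p:\,x\notin H_p}e^{-b_0B_p(x)}\ll1$ for all $x\in\widetilde M$.
\end{enumerate}
\end{lem}
\begin{proof}
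In $H_p$, the Hessian is the identity on $V^\perp$. Its bounds elsewhere follow from Riccati comparison along the rays. Let $k\ge3$ and $Z=\nabla^kB$. We differentiate $|\nabla B|^2=1$ $k$ times and commute derivatives. This gives
\[
\nabla_VZ+\mathcal HZ=O(1),
\]
where $\mathcal H$ is the sum of the actions of $\nabla^2B$ on the $k$ slots of $Z$. The right side is a polynomial in derivatives of the curvature and derivatives of $B$ of order less than $k$, so it is bounded by induction. Now $Z(V,\dots,V)=0$, and $\mathcal H\ge\alpha$ on the orthogonal complement of $V^{\otimes k}$. Hence $V|Z|\le-\alpha|Z|+O(1)$. As $Z$ is bounded in $H_p$, this proves (a).

The first part of (b) follows from the bound for the Hessian. For the second, we differentiate $(\partial_\tau+V)(u\circ\Phi_{-\tau})=0$ in the same way, and use $\mathcal H\ge0$ and induction. Part (c) follows from (a) and (b).

If $x\notin H_p$ and $B_p(x)\le n$, then $H_p$ contains a unit ball within distance $n+C$ of $x$. These balls are disjoint, so by volume comparison there are at most $e^{C\br n}$ such $p$. This gives (d).
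\end{proof}

By (a), $B''\ge\alpha(1-B'^2)$ along any geodesic of unit speed. If $B'(\tau_0)\ge0$, we deduce that $B'(\tau)\ge\tanh\alpha(\tau-\tau_0)$ for $\tau\ge\tau_0$. Consequently, on a geodesic segment where $B\le C$, we have
\begin{equation}\label{dive}
B(x)\le C+O(1)-\text{(distance from $x$ to the nearer endpoint)}.
\end{equation}

The set $\cS_{\fa\fb}$ is identified with the set of $\Gamma$-orbits of pairs $(p,q)$, where $p\ne q$ have types $\fa$ and $\fb$. The group $\Gamma_p\cap\Gamma_q$ fixes the common perpendicular of $H_p$ and $H_q$, so it is trivial. Let $c_{pq}$ be the geodesic from $p$ to $q$, and let $G=B_p+B_q$. Along $c_{pq}$, the function $G$ attains its minimum $\ell_\g$. We apply the inequality for $B'$ to the geodesics perpendicular to $c_{pq}$ and obtain
\begin{equation}\label{gradient}
|\nabla G(x)|\ge2\tanh\big(\alpha\operatorname{dist}(x,c_{pq})\big).
\end{equation}
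We call $\{2Y\le y\le3Y\}\subset H_q$ the slab of $q$. We let $x_{pq}$ be the point of $c_{pq}$ at height $2Y$ in $H_q$. We fix $\psi\ge0$ in $C_c^\infty(2Y,3Y)$ with $\int\psi\,dy/y=1$, and define
\begin{equation}\label{def-a}
a_\g=\int_{c_{pq}\cap H_q}\Theta_p^{-1/2}\det\big(\tfrac12\nabla^2G|_{V^\perp}\big)^{-1/2}\psi(y)\frac{dy}y,\qquad w_\g=w_{pq}=a_\g e^{-d\ell_\g/2}.
\end{equation}
By Lemma \ref{busemann}, $a_\g\asymp\Theta_p(x_{pq})^{-1/2}$. Thus $w_{pq}^2$ is comparable to the density of $\mu_p$ at any point within bounded distance of $x_{pq}$. In particular
\begin{equation}\label{w-size}
w_{pq}^2\asymp\mu_p(\mathcal B_{pq})\qquad\text{and}\qquad e^{-C\br{\ell_\g}}\le w_\g\ll e^{-d\alpha\ell_\g/2},
\end{equation}
where $\mathcal B_{pq}\subset H_q$ is the ball of radius $1/2$ about $x_{pq}$.

\begin{lem}\label{diagonal}
For every integer $n$, we have
\begin{equation}\label{sum-w}
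\sum_{n\le\ell_\g<n+1}w_\g^2\ll1,
\end{equation}
and this sum has at most $e^{C\br n}$ terms. For every $\fa$ and every $\s\le d(1+\alpha)/2$, the series $\sum_{\g\in\cS_{\fa\fa}}a_\g e^{-\s\ell_\g}$ diverges.
\end{lem}
\begin{proof}
We fix $p$. The balls $\mathcal B_{pq}$, for $q$ modulo $\Gamma_p$, embed disjointly in $\Gamma_p\backslash\widetilde M$. Those which occur in \eqref{sum-w} lie in $\{|B_p-n|\le C\}$, whose measure is $2C$ by \eqref{def-mu}. With \eqref{w-size}, this gives the first two claims.

Let $p$ have type $\fa$. Since $\Gamma_p\backslash\widetilde M$ has infinite volume, there are other horoballs of this type. Let $x$ be within distance $1$ of the preimage of $\cC$. By compactness, there are $q,q'$ of type $\fa$ such that $B_q(x)$ and $B_{q'}(x)$ are bounded and $q,q'$ subtend an angle $\gg1$ at $x$. One of them, say $q$, subtends an angle $\gg1$ with $p$. As the curvature is at most $-\alpha^2$, the point $x$ is within bounded distance of $c_{pq}$. Since $B_q(x)$ is bounded, it is within bounded distance of $x_{pq}$.

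It follows that $\sum_{\cS_{\fa\fa}}w_\g^2$ is at least a constant times the $\mu_p$-measure of the set of these $x$, modulo $\Gamma_p$. By \eqref{dive}, a ray which eventually avoids the core ends in a horoball, and there are countably many such rays. Every other ray spends an infinite time in our set. Hence $\sum_{\cS_{\fa\fa}}w_\g^2=\infty$. Finally $a_\g e^{-\s\ell_\g}\gg w_\g^2$ for $\s\le d(1+\alpha)/2$, by \eqref{w-size}.
\end{proof}

The perturbation does not reach the cusps, so it cannot distinguish between long excursions into them. The next two lemmas show that the number of such excursions is balanced by their weight.

The depth of a geodesic in $H_q$ is the supremum of $\log(y/Y)$ along it. For $\g=(p,q)$ and $R$ large, let $h_R(\g)$ be the sum of the depths of $c_{pq}$ in those horoballs, other than $H_p$ and $H_q$, where its depth is at least $R$. We put
\[
Q=Q(n,R)=\br n^{C_0(1+|n|/R)},
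\]
where $C_0$ is a sufficiently large constant.

\begin{lem}\label{deep}
For $R$ large and $h\ge0$, we have
\[
\sum_{\substack{n\le\ell_\g<n+1\\ h_R(\g)\ge h}}w_\g^2\le Qe^{-dh}.
\]
\end{lem}
\begin{proof}
We use shadows, as in \cite{Sul}. Fix $p$, and let $\mathcal O(q,z)\subset\R^d$ be the set of rays with depth at least $z$ in $H_q$. If $z\ge C$, such a ray crosses the slab of $q$ upwards at an angle $O(e^{-z})$ from the vertical. There $|\nabla G|\ll e^{-z}$, so by \eqref{gradient} the ray is within $O(e^{-z})$ of $c_{pq}$. It thus spends a time $\gg1$ in a tube of volume $O(e^{-dz})$ near $x_{pq}$. By \eqref{def-mu}, the set $\mathcal O(q,z)$ has measure $O(e^{-dz}w_{pq}^2)$.

Consider now the $q'$ such that $c_{pq'}$ has depth at least $z$ in $H_q$ and $n'\le\ell_{pq'}<n'+1$. Their balls $\mathcal B_{pq'}$ are disjoint. By Lemma \ref{busemann}(b), they lie in $\mathcal O(q,z-1)\times[n'-C,n'+C]$. Therefore
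\begin{equation}\label{shadow}
\sum_{q'}w_{pq'}^2\ll e^{-dz}w_{pq}^2 .
\end{equation}

Let $\g=(p,q)$ occur in the sum of the lemma. Let $q_1,\dots,q_u$ be the successive horoballs counted in $h_R(\g)$, with depths $z_1,\dots,z_u$, and let $q_{u+1}=q$. Each excursion lasts at least $2R$, so $u\ll1+|n|/R$. We have seen that $c_{pq}$ passes within $O(1)$ of $x_{pq_{v+1}}$. By Lemma \ref{busemann}(b), $c_{pq_{v+1}}$ then has depth at least $z_v-C$ in $H_{q_v}$.

We fix $u$ and the integer parts of the $z_v$ and of the $\ell_{pq_v}$. Given $u$, there are at most $\br n^{Cu}$ choices. We sum over $q_{u+1},\dots,q_2$ in turn by \eqref{shadow}, and then over $q_1$ modulo $\Gamma_p$ by \eqref{sum-w}. Each choice contributes at most $C^{u+1}e^{-dh}$, and the lemma follows.
\end{proof}

We say that two scattered geodesics are \emph{$r$-neighbours} if every point of either one which lies in $\cC'$ is within distance $r$ of the other, in $M$.

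\begin{lem}\label{neighbours}
There is $\rho>0$ with the following property. Let $r$ be small, $R=\rho\log(1/r)$, $\br n\le r^{-1/2}$, $h\ge0$ and $\ell_\g<n+1$. Then $\g$ has at most $Qe^{dh}$ $r$-neighbours $\g'$ with $\ell_{\g'}<n+1$ and $h_R(\g')<h+1$.
\end{lem}
\begin{proof}
The geodesic $\g$ spends a time $O(\br n)$ in any fixed compact set. Hence a ball of bounded radius, centred above $\cC$, meets $O(\br n)$ of its lifts.

Let $c'$ be a lift of $\g'$, and suppose that $c'(\tau)$ lies above $\cC$. For a time $\gg1$, it stays above $\cC'$, and thus within $r$ of these lifts. By the pigeonhole principle, two points of this arc at distance $\gg1/\br n$ are within $r$ of the same lift $c$. For a suitable parametrization of $c$, the unit tangent vectors at $c(0)$ and $c'(\tau)$ then differ by $O(\br nr)=O(r^{1/2})$. The geodesic flow at time $\tau'$ has Lipschitz constant at most $e^{C\tau'}$. If $\rho$ is small, we obtain
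\begin{equation}\label{follow}
\operatorname{dist}\big(c'(\tau+\tau'),c(\tau')\big)\le1\qquad(0\le\tau'\le10R).
\end{equation}

Let $\tau_1$ be the first time at which $c'$ lies above $\cC$. Let $\tau_{v+1}$ be the first such time with $\tau_{v+1}\ge\tau_v+3R$, as long as there is one. This defines $O(1+|n|/R)$ times. We fix $o\in\widetilde M$ and choose $o_v\in\Gamma o$ within bounded distance of $c'(\tau_v)$. We may take the lift $c'$ so that $o_1=o$. The initial horoball of $c'$ is then within bounded distance of $o$, which leaves $O(1)$ possibilities for it.

Given $o_v$, there are $O(\br n)$ choices for an oriented lift $c$ satisfying \eqref{follow} with $\tau=\tau_v$. If $\tau_{v+1}\le\tau_v+10R$, then $o_{v+1}$ is within $O(1)$ of a given segment of $c$ of length $O(\br n)$. This leaves $O(\br n)$ possibilities for it.

Otherwise, between the times $\tau_v+3R$ and $\tau_v+10R$, the geodesic $c'$ stays in one component of the preimage of $M\setminus\cC$. This component contains one horoball $H_q$, and $B_q\le C$ on it. By \eqref{dive}, we have $B_q(c'(\tau_v+5R))\le C-2R$. Hence $q$ is determined by $c$ and $o_v$. If $\tau_v$ is the last of our times, then $q$ is the endpoint of $c'$. If it is not, $c'$ has a finite depth $z\ge R$ in $H_q$, and we fix $\lfloor z\rfloor$ in $O(\br n)$ ways. The geodesic enters $H_q$ within $O(1)$ of a given segment of $c$ of length $O(\br n)$. It leaves $H_q$ at Euclidean distance at most $2Ye^z$ from the point of entry. By \eqref{dive}, it does so within $O(1)$ of $c'(\tau_{v+1})$. This leaves $O(\br ne^{dz})$ possibilities for $o_{v+1}$.

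The horoballs met in this way are distinct, so their depths add up to less than $h+1$. We multiply the numbers of choices and obtain the result.
\end{proof}

%%%%
\section{Approximate formula for the scattering matrix - Proof of Theorem \ref{approx}}\label{sec-approx}
We use two elementary facts. First, the definition of $\phi_{\fa\fb}$ gives
\begin{equation}\label{extract}
\phi_{\fa\fb}(s)=\int_{\text{cusp }\fb}\big(E_\fa(s)-\delta_{\fa\fb}y^s\big)\,y^s\psi(y)\dv .
\end{equation}
Second, $M$ is complete, so $\Delta$ is essentially self-adjoint. If $u$ and $\Delta u$ are in $L^2$, it follows that
\begin{equation}\label{resolvent}
(2\s-d)|t|\,\|u\|_{2}\le\|(\Delta+s(d-s))u\|_{2}.
\end{equation}
Let us take for $u$ the difference between $E_\fa$ and a smooth cutoff of $y^s$ to the region $y>Y$ of the cusp $\fa$. The right side of \eqref{resolvent} is then $O(|t|)$. Hence
\begin{equation}\label{apriori}
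\phi_{\fa\fb}(s)\ll1
\end{equation}
for $t\ge1$ and for $\s$ in any compact subset of $(d/2,\infty)$.

\begin{proof}[Proof of Theorem \ref{approx}]
We take $b_1\ge b_0+d+1$ so large that $\sum a_\g e^{-b_1\ell_\g}$ converges. All derivatives below refer to $g$. The Eisenstein functions of $e^{2f}g$ are annihilated by
\[
P=e^{2f}\big(\Delta_{e^{2f}g}+s(d-s)\big)=\Delta+(d-1)\nabla f\cdot\nabla+s(d-s)e^{2f}.
\]
We fix $p$ and work in the region $B\le K\log T+C$, with $s$ in the rectangle of the theorem. We call a function \emph{tame} if each of its derivatives in $x$ and $\xi$ is bounded there by a power of $\log T$, which may depend on the order. By Lemma \ref{busemann}, $\log\Theta_p$ is tame. Moreover, if $u$ is tame and vanishes in $H_p$, then the same is true of
\[
V^{-1}u:=\int_0^\infty u\circ\Phi_{-\tau}\,d\tau .
\]
Let $I=V^{-1}f$ and $S=B+I$. The functions $T^{9/10}f$ and $T^{9/10}I$ are tame. A direct computation gives
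\begin{multline*}
e^{sS}P(e^{-sS}v)=s^2\big(|\nabla S|^2-e^{2f}\big)v-2s\nabla S\cdot\nabla v\\
-s\big(\Delta S-de^{2f}+(d-1)\nabla f\cdot\nabla S\big)v+\Delta v+(d-1)\nabla f\cdot\nabla v .
\end{multline*}
Since $VI=f$, the factor $|\nabla S|^2-e^{2f}=|\nabla I|^2+1+2f-e^{2f}$ is $T^{-9/5}$ times a tame function. We substitute $v=\Theta_p^{-1/2}u$ and obtain
\[
P\big(e^{-sS}\Theta_p^{-1/2}u\big)=-2s\,e^{-sS}\Theta_p^{-1/2}\big(Vu-T^{-4/5}\Lambda u\big).
\]
Here $\Lambda$ is a differential operator of order two. Its coefficients are tame and holomorphic in $s$, and $\Lambda1=0$ in $H_p$. We put $u_0=1$, $u_{k+1}=V^{-1}\Lambda u_k$, and
\[
U_p=\beta(B-K\log T)\,e^{-sS}\,\Theta_p^{-1/2}\sum_{k\le2K}T^{-4k/5}u_k .
\]
The smooth cutoff $\beta$ equals $1$ up to $\log(3Y)+1$ and vanishes beyond $\log(3Y)+2$. In $H_p$ we have $U_p=y^s$ and $PU_p=0$. Outside $H_p$ we have $\Theta_p^{-1/2}\ll e^{dB/2}$. For $\s=b$, the truncation of the series and the cutoff therefore give
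\[
|PU_p|\ll T^{2-K}e^{-b_0B}.
\]

Let $\s=b$. The sum $U$ of the $U_p$ over all $p$ of type $\fa$ is locally finite and descends to $M$. By Lemma \ref{busemann}(d), we have $E_\fa-U\in L^2$ and $|PU|\ll T^{2-K}$. As $M$ has finite volume, \eqref{resolvent} gives $\|E_\fa-U\|_2\ll T^{2-K}$. We insert this in \eqref{extract} and unfold:
\[
\phi_{\fa\fb}(s)=\sum_{(p,q)\in\cS_{\fa\fb}}\int_{H_q}U_p\,e^{-sB_q}\psi(y)\dv+O(T^{2-K}).
\]
On the slab of $q$ we have $B_p\ge\ell_\g$. By Lemma \ref{busemann}(d), the terms with $\ell_\g\ge K\log T$ contribute $O(T^{-K})$.

In each remaining term, the oscillating factor is $e^{-itG}$, and $c_{pq}$ is a vertical line $\theta=\theta_\g$ in the coordinates of $H_q$. We insert a cutoff $\beta_0(T^{1/4}(\theta-\theta_\g))$, where $\beta_0$ is supported in the unit ball and equals $1$ near $0$. In the discarded part, we have $|\nabla G|\gg T^{-1/4}$ by \eqref{gradient}. The derivatives of $G$ are bounded, and each derivative of the other factors costs at most $T^{1/4}$. Each integration by parts thus gains $T^{-1/2}$. By Lemma \ref{busemann}(d), the discarded parts add up to $O(T^{-K})$. This proves \eqref{approx-formula}, with
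\begin{multline*}
A_\g=\Big(\frac s\pi\Big)^{d/2}\int_{H_q}\beta_0\big(T^{1/4}(\theta-\theta_\g)\big)\,e^{-s(G-\ell_\g)}\,e^{-s(I-f(\g))}\\
\times\Theta_p^{-1/2}\sum_{k\le2K}T^{-4k/5}u_k\ \psi(y)\dv .
\end{multline*}

We use this formula to define $A_\g$ in the whole rectangle. On $c_{pq}\cap H_q$ we have $I=f(\g)$. On the support of the integrand, $s(I-f(\g))$ is therefore a linear form in $\xi$ with coefficients $O(T^{-1/8})$. Since $\Theta_p^{-1/2}\ll T^{dK/2}$, the second estimate in \eqref{A-bounds} follows.

For the first one, the same integration by parts allows us to replace the cutoff by $\beta_0(\theta-\theta_\g)$. For each $y$, we apply the method of stationary phase in $\theta$ \cite[Theorem 7.7.5]{Hor}. It is uniform by \eqref{gradient} and Lemma \ref{busemann}(a). The term of index $k$ in the expansion is $t^{-d/2-k}$ times a combination of derivatives of the amplitude of order at most $2k$. The remainder after $k$ terms is $O(t^{-k})$ times the $C^{2k}$ norm of the amplitude. Here the derivatives of order $l$ of the amplitude are $O(a_\g T^{l/8})$. The leading term gives $a_\g(1+O(T^{-1/2}))$, by \eqref{def-a}, and all the rest is $O(a_\g T^{-3/4})$.
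\end{proof}

%%%%
\section{The second moment of the scattering matrix - Proof of Theorem \ref{moment}}\label{sec-moment}
It suffices to treat one pair $\fa,\fb$ and one interval $[\s_1,b]$, with $d/2<\s_1<d$ and $b\ge b_1$. We choose the parameters in the following order. Let $\eps=(\s_1-d/2)/3$. In the rectangle $[d/2+2\eps,b]\times[-1,1]$, the right side has harmonic measure at least some $\varpi>0$ at all points of $[\s_1,b)$. We put $K=(d+3)/\varpi$ and
\[
r=(\log T)^{-L},\qquad R=\rho\log(1/r),\qquad J=\lceil r^{-2d-5}\rceil .
\]
The constant $L\ge3$ is so large that, for large $T$,
\begin{equation}\label{Q-bound}
Q(n,R)\le\br n^{C_0}e^{\eps|n|/2}\qquad(|n|\le K\log T).
\end{equation}
We define $f$ by \eqref{def-f}, where the $\xi_j$ are independent and have a fixed density in $C_c^\infty(-1,1)$. For $\omega\in[-1,1]^\N$, we have $e^{2f}g_\omega=g_{\omega+\delta}$, where $\delta_j=T^{-9/10}\xi_j/c_j$ for $j\le J$ and $\delta_j=0$ otherwise. By \eqref{weights}, for large $T$,
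\begin{equation}\label{shift}
\sum_j|\delta_j|\le T^{-1/2}.
\end{equation}

\begin{lem}\label{one-scale}
There is a sequence $\eta_m\to0$ with the following property. For each $m$, for all large $T$, and uniformly in $\omega\in[-1,1]^\N$, the metric $e^{2f}g_\omega$ satisfies
\begin{equation}\label{dyadic}
\frac1T\int_T^{2T}\!\!\int_{\s_1}^b|F_{\fa\fb}-D^m_{\fa\fb}|^2d\s\,dt\le\eta_m
\end{equation}
outside a set of $\xi$ of probability $O\big(\exp(-\frac\eps{10}\sqrt{\log T})\big)$.
\end{lem}
\begin{proof}
We apply Theorem \ref{approx} to $g=g_\omega$, and call $\Sigma$ the sum in \eqref{approx-formula}. We use the norm
\[
\|u\|^2=\frac1T\int_{T/2}^{4T}\!\int_{d/2+\eps}^{b+1}|u(s)|^2d\s\,dt .
\]
We write $\Sigma=\Sigma^m+\sum_{n,h}\Sigma_{n,h}$. The sum $\Sigma^m$ contains the terms with $\g\in\cS^m$. The sum $\Sigma_{n,h}$ contains the other terms with $\lfloor\ell_\g\rfloor=n$ and $\lfloor h_R(\g)\rfloor=h$. We have $0\le h\ll\br n$. As the metrics in $\cG$ are uniformly comparable, we also have $n\ge n(m)$, where $n(m)\to\infty$ with $m$. We expand $\|\Sigma_{n,h}\|^2$ as a sum over pairs $\g,\g'$.

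First, we consider the pairs of $r$-neighbours, which include the diagonal. Each term of $\Sigma_{n,h}$ is $O(w_\g e^{-\eps n})$. We use $2w_\g w_{\g'}\le w_\g^2+w_{\g'}^2$, Lemmas \ref{deep} and \ref{neighbours}, and \eqref{Q-bound}. For every $\xi$, these pairs contribute
\begin{equation}\label{near}
\ll e^{-2\eps n}\cdot Qe^{dh}\cdot Qe^{-dh}\ll e^{-\eps n/2}.
\end{equation}

Next, suppose that $\g$ and $\g'$ are not $r$-neighbours. We claim that there is $j\le J$ with
\begin{equation}\label{slope}
T\,\big|\partial_{\xi_j}\big(f(\g)-f(\g')\big)\big|\ge T^{1/11}.
\end{equation}
By symmetry, we may assume that some point $x\in\cC'$ of $\g$ is at distance more than $r$ from $\g'$. Let $u\ge0$ be supported within $r$ of $x$ and equal to $1$ within $r/2$ of $x$, with $\|u\|_{C^k}\ll_kr^{-k}$. Then $\chi u=u$ and $u(\g)-u(\g')\ge r/2$. We expand $u=\sum\hat u_je_j^*$, with $\hat u_j\ll1$. By Sobolev's inequality and Weyl's law,
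\[
\Big\|u-\sum_{j\le J}\hat u_je_j\Big\|_\infty\ll J^{-1}\|u\|_{H^{2d+2}}\ll r^3 .
\]
Both geodesics spend a time $O(\log T)$ in the support of $\chi$. Hence $\sum_{j\le J}\hat u_j(e_j(\g)-e_j(\g'))\ge r/4$. Thus $|e_j(\g)-e_j(\g')|\gg r/J$ for some $j$, which gives \eqref{slope}.

Let $n_0=\sqrt{\log T}$, and suppose that $n>n_0$. We take the expectation of the term attached to such a pair, and integrate by parts repeatedly in $\xi_j$. By \eqref{A-bounds} and \eqref{slope}, the result is $O(T^{-A})$ for every $A$. There are $T^{O(1)}$ pairs, so \eqref{near} gives $\E\|\Sigma_{n,h}\|^2\ll e^{-\eps n/2}$. Therefore
\[
\E\sum_{n>n_0}\sum_h\|\Sigma_{n,h}\|\ll e^{-\eps n_0/5}.
\]
By Markov's inequality, this double sum is at most $e^{-\eps n_0/10}$ outside a set of probability $O(e^{-\eps n_0/10})$.

For $n\le n_0$, there are $T^{o(1)}$ terms in all, each of size at most $T^{o(1)}$. We may replace $A_\g$ by $a_\g$, at a total cost of $T^{-1/2+o(1)}$. After integration in $t$, a pair which is not a pair of $r$-neighbours contributes at most
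\[
T^{o(1)}\min\Big(1,\frac1{T\,|\ell_\g-\ell_{\g'}+f(\g)-f(\g')|}\Big).
\]
By \eqref{slope}, the expectation of this quantity is $O(T^{-1/12})$. Outside a set of probability $T^{-1/30}$, these pairs thus contribute at most $T^{-1/30}$ altogether. Combining this with \eqref{near}, we find that outside the two exceptional sets
\[
\|\Sigma-\Sigma^m\|\le Ce^{-\eps n(m)/5}+o(1),
\]
where $C$ does not depend on $m$.

Each of the finitely many $\g\in\cS^m$ is a non-degenerate common perpendicular of two horospheres, so it depends smoothly on the metric. By the first variation formula, its sojourn time for $e^{2f}g$ is $\ell_\g+f(\g)+O(T^{-3/2})$. Its amplitude for $e^{2f}g$ is $a_\g+o(1)$. Hence $\|\Sigma^m-D^m_{\fa\fb}\|=o(1)$, where $D^m_{\fa\fb}$ refers to $e^{2f}g$.

It remains to compare $\Sigma$ with $F_{\fa\fb}$ to the left of the line $\s=b$. Outside the exceptional sets we have $\|\Sigma\|\ll1$. By the mean value inequality, $\Sigma\ll T^{1/2}$ for $d/2+2\eps\le\s\le b$ and $T-1\le t\le2T+1$. By \eqref{apriori}, the holomorphic function $F_{\fa\fb}-\Sigma$ is $O(T^{d+2})$ in this region. By \eqref{approx-formula}, it is $O(T^{d+2-K})$ on the right side. The two constants theorem now gives
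\[
F_{\fa\fb}(s)-\Sigma(s)\ll T^{d+2-\varpi K}=T^{-1}\qquad(\s_1\le\s\le b,\ T\le t\le2T).
\]
The lemma follows, with $\eta_m$ a constant multiple of $e^{-2\eps n(m)/5}$.
\end{proof}

We now remove the auxiliary perturbation. Let $\Omega_{m,T}$ be the set of $\omega\in[-2,2]^\N$ for which $g_\omega$ violates \eqref{dyadic}. It is open, because the left side of \eqref{dyadic} is continuous in the metric. By \eqref{shift}, translation by $\delta$ changes the law of $\omega$ by at most $T^{-1/2}$ in total variation. For each $\xi$, we therefore have
\[
\mathbb P(\omega\in\Omega_{m,T})\le\mathbb P(\omega+\delta\in\Omega_{m,T})+T^{-1/2}.
\]
We average over $\xi$ and apply Fubini's theorem and Lemma \ref{one-scale}. This gives
\[
\mathbb P(\omega\in\Omega_{m,T})\ll\exp\Big(-\frac\eps{10}\sqrt{\log T}\Big),
\]
which is summable over the powers of $2$. By the Borel--Cantelli lemma, almost every $g_\omega$ satisfies \eqref{dyadic} for each $m$ and for all large $T=2^l$. We sum over dyadic intervals and obtain Theorem \ref{moment}. \qed

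%%%%
\section{A lower bound for $|\varphi(s)|$ when $\s$ is large}
We write $\bar\g$ for the geodesic $\g$ with its orientation reversed, so that $\ell_{\bar\g}=\ell_\g$.

\begin{lem}\label{independent}
For almost every $\omega$, the sojourn times of the unoriented scattered geodesics are linearly independent over $\mathbb Q$.
\end{lem}
\begin{proof}
Let $\lambda(\omega)=\sum n_\g\ell_\g$ be a non-trivial finite combination with integer coefficients. We have $\partial_{\omega_j}\lambda=c_j\sum n_\g e_j(\g)$. If all these derivatives vanished at some $\omega$, the corresponding combination of arclength measures would vanish near $\cC$. This is impossible, since every scattered geodesic meets $\cC$ and distinct ones have no arc in common. Hence $\{\lambda=0\}$ is the union of the sets $\{\lambda=0,\ \partial_{\omega_j}\lambda\ne0\}$. The $j$th set meets each line parallel to the $j$th axis in a countable set, so it has measure zero.
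\end{proof}

We now fix $\omega$ satisfying Theorem \ref{moment} and Lemma \ref{independent}, and we allow constants to depend on it. Let $X=(X_\g)$ be complex numbers of modulus one with $X_{\bar\g}=X_\g$. We put
\[
\cD_{\fa\fb}(s)=\sum_{\g\in\cS_{\fa\fb}}a_\g X_\g e^{-s\ell_\g},\qquad\cD=\det(\cD_{\fa\fb}),
\]
and $F=\det(F_{\fa\fb})=(s/\pi)^{\kappa d/2}\varphi$.

\begin{lem}\label{lower}
There are $a_*>0$ and $\ell_*\in\R$ such that
\begin{equation}\label{leading}
|\cD(s)|=a_*e^{-\s\ell_*}(1+o(1))\qquad(\s\to\infty),
\end{equation}
uniformly in $t$ and $X$. For every large $b$, we have $\liminf_{t\to\infty}|F(b+it)|>0$.
\end{lem}
\begin{proof}
For $\s\ge b_1$, we expand $\cD$ as an absolutely convergent Dirichlet series. A term is given by a permutation $\pi$ of the cusps and by geodesics $\g_\fa\in\cS_{\fa,\pi(\fa)}$. Its exponent is $\sum\ell_{\g_\fa}$, and only finitely many terms have exponent below any given bound.

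Let $\ell_*$ be the least exponent. By Lemma \ref{independent}, all terms with this exponent use the same unoriented geodesics, with the same multiplicities. They therefore have the same factor $\prod X_{\g_\fa}$. These geodesics form a graph on the set of cusps, and its components are the cycles of $\pi$. So the sign of $\pi$ is also the same for all these terms. Since $a_\g>0$, there is no cancellation, and \eqref{leading} follows.

Finally, we apply Theorem \ref{approx} with $f=0$ and $K=d+3$. It shows that $F(b+it)=\cD(b+it)+o(1)$ as $t\to\infty$, when all $X_\g$ equal $1$.
\end{proof}

%%%%
\section{Asymptotic formula for $N(\s_1,\s_2,T)$ - Proof of Theorem \ref{main}}
\begin{proof}
We take the $X_\g$ uniform on the unit circle, and independent for distinct unoriented geodesics. By \eqref{sum-w},
\begin{equation}\label{variance}
\sum_\g a_\g^2e^{-2\s\ell_\g}\ll\sum_{n\ge-C}e^{-(2\s-d)n}<\infty\qquad(\s>d/2).
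\end{equation}
The partial sums of $\cD_{\fa\fb}$ over $\cS^m$ thus form an $L^2$-bounded martingale in the Bergman space of any disc whose closure lies in $\s>d/2$. Hence $\cD_{\fa\fb}$ is almost surely holomorphic in this half-plane. The law of the matrix $(\cD_{\fa\fb})$ is invariant under vertical translations.

Let $\tau_0$ be a large constant, and let $\tau$ be uniform on $[\tau_0,T]$. By Lemma \ref{independent} and the Kronecker--Weyl theorem, the matrix $(D^m_{\fa\fb}(s+i\tau))$ converges in law to the corresponding partial sum of $(\cD_{\fa\fb}(s))$ as $T\to\infty$. We let $m\to\infty$ and use Theorem \ref{moment}. It follows that $F(s+i\tau)$ converges in law to $\cD(s)$, in the space of holomorphic functions on any such disc.

Let $u\ge0$ be continuous with compact support in $\s>d/2$. For a holomorphic function $\Psi$, we let $Z(\Psi)$ be the sum of $u$ over its zeros. By Hurwitz's theorem, $Z$ is continuous at every $\Psi\not\equiv0$, and $\cD\not\equiv0$ by Lemma \ref{lower}. If $b$ is large, there is an open disc $\mathcal U$ centred at $b$ which contains the support of $u$ and whose closure lies in $\s>d/2$. Jensen's formula and Lemma \ref{lower} give
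\[
Z\big(F(\cdot+i\tau)\big)\ll1+\sum_{\fa,\fb}\log^+\|F_{\fa\fb}(\cdot+i\tau)\|_{L^2(\mathcal U)}\qquad(\tau\ge\tau_0).
\]
By Theorem \ref{moment}, the right side has bounded mean square. The variables on the left are therefore uniformly integrable, and
\begin{equation}\label{mean-Z}
\frac1T\int_{\tau_0}^TZ\big(F(\cdot+i\tau)\big)\,d\tau\longrightarrow\E Z(\cD)<\infty .
\end{equation}
The mean counting measure of the zeros of $\cD$ is thus locally finite. By translation invariance, it has the form $d\nu(\s)\,dt$. By \eqref{leading}, $\nu$ has bounded support. We take $u(s)=u_1(\s)u_2(t)$ in \eqref{mean-Z}, with $\int u_2=1$, and obtain
\[
\frac1T\sum_{\substack{\varphi(\varrho)=0\\0<\Im\varrho\le T}}u_1(\Re\varrho)\longrightarrow\int u_1\,d\nu .
\]
This gives the asymptotic formula, provided that $\nu$ has no atoms.

To show this, we fix $\s>d/2$ and prove that almost surely no principal minor of $(\cD_{\fa\fb})$ vanishes on the line $\Re s=\s$. We argue by induction on the size, the empty minor being $1$. A minor containing the index $\fa$ has the form $\Psi_1\cD_{\fa\fa}+\Psi_2$. Here $\Psi_1$ is a smaller principal minor, so we may assume that it has no zero on the line. Neither $\Psi_1$ nor $\Psi_2$ involves the phases of $\cS_{\fa\fa}$.

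The coefficient of $X_\g$ in $\cD_{\fa\fa}(s)$ has modulus $(a_\g+a_{\bar\g})e^{-\s\ell_\g}$. By Lemma \ref{diagonal}, these moduli form an infinite sequence of positive numbers tending to $0$. We choose two phases $X',X''$ for which they differ, and we fix all the other phases. The triples $(t,X',X'')$ at which the minor vanishes form a real analytic set, with at most two points for each $t$. This set has dimension at most one, so its projection to the torus of $(X',X'')$ has measure zero. This completes the induction.

Next we prove the positivity. Let $d/2<\s<d(1+\alpha)/2$ and fix a cusp $\fa$. By what precedes, the equation $\cD(\s)=0$ is almost surely equivalent to $\cD_{\fa\fa}(\s)=W$, where $W$ is finite and does not involve the phases of $\cS_{\fa\fa}$. The moduli of the coefficients of $\cD_{\fa\fa}(\s)$ are bounded, and their sum diverges by Lemma \ref{diagonal}. When the phases in $\cS_{\fa\fa}\cap\cS^m$ vary, with $m$ large, the corresponding partial sum therefore fills a disc about $0$ whose radius tends to infinity with $m$. The rest of the series has bounded variance, by \eqref{variance}. For large $m$, and for a set of values of the other phases of positive probability, we can thus choose these finitely many phases so that $\cD(\s)=0$. By Hurwitz's theorem, all nearby choices give a zero close to $\s$. By Fubini's theorem, every neighbourhood of $\s$ contains a zero of $\cD$ with positive probability. Hence $\s$ belongs to the support of $\nu$.

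It remains to prove \eqref{nu-bound}. The function $\mathcal J(\s)=\E\log|\cD(\s+it)|$ is subharmonic and independent of $t$, so it is convex. We take expectations in $\Delta\log|\cD|=2\pi\sum\delta_\varrho$ and find $\mathcal J''=2\pi\nu$. For large $\s$ it is linear, and it equals $\log a_*-\s\ell_*$ by \eqref{leading}. This gives Littlewood's lemma in the form
\[
2\pi\int_{\s_0}^\infty(x-\s_0)\,d\nu(x)=\mathcal J(\s_0)-\log a_*+\s_0\ell_* .
\]
We apply Hadamard's inequality, the concavity of the logarithm, and \eqref{variance}. For $d/2<\s_0\le d$, we obtain
\[
\mathcal J(\s_0)\le\frac12\sum_\fa\log\sum_\fb\E|\cD_{\fa\fb}(\s_0)|^2\le\frac\kappa2\log\frac1{\s_0-d/2}+C .
\]
The integral is at least $(\s-\s_0)\,\nu([\s,\infty))$. We take for $\s_0$ the midpoint of $d/2$ and $\s$, and \eqref{nu-bound} follows.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Bag} B. Bagchi, \emph{The statistical behaviour and universality properties of the Riemann zeta function and other allied Dirichlet series}, Ph.D. thesis, Indian Statistical Institute, Calcutta, 1981.
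\bibitem{BL} H. Bohr and E. Landau, \emph{Ein Satz \"uber Dirichletsche Reihen mit Anwendung auf die $\zeta$-Funktion und die $L$-Funktionen}, Rend. Circ. Mat. Palermo 37 (1914).
\bibitem{Bon1} Y. Bonthonneau, \emph{Resonance-free regions for negatively curved manifolds with cusps}, arXiv:1505.02600.
\bibitem{Bon2} Y. Bonthonneau, \emph{Weyl laws for manifolds with hyperbolic cusps}, arXiv:1512.05794.
\bibitem{BJ} V. Borchsenius and B. Jessen, \emph{Mean motions and values of the Riemann zeta function}, Acta Math. 80 (1948).
\bibitem{ER} S. Eswarathasan and G. Rivi\`ere, \emph{Perturbation of the semiclassical Schr\"odinger equation on negatively curved surfaces}, arXiv:1405.3231.
\bibitem{FW} F. Faure and T. Weich, \emph{Global normal form and asymptotic spectral gap for open partially expanding maps}, Comm. Math. Phys. 356 (2017).
\bibitem{Gui} V. Guillemin, \emph{Sojourn times and asymptotic properties of the scattering matrix}, Publ. Res. Inst. Math. Sci. 12 (1977), supplement.
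\bibitem{GO} B. Gutkin and V. Osipov, \emph{Clustering of periodic orbits in chaotic systems}, Nonlinearity 26 (2013).
\bibitem{Hor} L. H\"ormander, \emph{The Analysis of Linear Partial Differential Operators I}, 2nd ed., Springer, 1990.
\bibitem{IV} M. Ingremeau and M. Vogel, \emph{Emergence of Gaussian fields in noisy quantum chaotic dynamics}, arXiv:2306.11617.
\bibitem{Kel} D. Kelmer, \emph{On distribution of poles of Eisenstein series and the length spectrum of hyperbolic manifolds}, arXiv:1402.4780.
\bibitem{LS} M. Levitin and A. Strohmaier, \emph{Computations of eigenvalues and resonances on perturbed hyperbolic surfaces with cusps}, arXiv:1812.05554.
\bibitem{Moy} J. Moy, \emph{Smooth spectral statistics of random perturbations of Schr\"odinger operators near Anosov energy levels}, arXiv:2610.09869.
\bibitem{Mul} W. M\"uller, \emph{Spectral theory for Riemannian manifolds with cusps and a related trace formula}, Math. Nachr. 111 (1983).
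\bibitem{Sel} A. Selberg, \emph{Remarks on the distribution of poles of Eisenstein series}, in: Collected Papers, Vol. II, Springer, 1991.
\bibitem{Sul} D. Sullivan, \emph{Disjoint spheres, approximation by imaginary quadratic numbers, and the logarithm law for geodesics}, Acta Math. 149 (1982).
\bibitem{Tit} E. C. Titchmarsh, \emph{The Theory of the Riemann Zeta-Function}, 2nd ed., Oxford University Press, 1986.
\end{thebibliography}

\end{document}
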